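\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem{Theo}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{Lemm}{Lemma}
\newtheorem*{Propo}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\GG{{\bf \Gamma}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\bG{\overline{\mathcal G}}
\def\cS{{\mathcal S}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\hK{\widehat K}

\begin{document}

\title[Infinitely divisible solutions to the storage equation]{Operator convexity and infinitely divisible solutions to the storage equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized Gamma convolution; Generalized stable law; Hyperbolic complete monotonicity; Operator convex function; Riccati equation; Stieltjes function; Storage process.}
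\subjclass[2020]{60E07; 45D05; 60G51; 26A33; 26A48}

\begin{abstract}
The equation $rf=K*f$ on the half-line governs the equilibrium of a reservoir with release rate $r$ fed by a subordinator. When $r$ and $K$ are powers, it defines the generalized stable laws. We prove that its probability solution is a generalized Gamma convolution, hence infinitely divisible, whenever $r$ is operator convex and $K$ is completely monotone. The result is sharp. For $r(x)=x^m$ it holds for all such kernels exactly when $1\le m\le 2$, and in general it holds for all such kernels and all linear perturbations of $r$ exactly when $r$ is operator convex. For $r(x)=x^m$ with $1\le m\le 2$, we also determine all kernels whose multiples have this property: the $m$-th root of their Laplace transform must be a Stieltjes function.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this article is the equation
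$$r(x)f(x)\;=\;\int_0^x K(x-y)\,f(y)\,dy,\qquad x>0,$$
where $r$ and $K$ are given and $f$ is an unknown probability density. In order to allow atoms, we read it as an identity between measures on $[0,\infty)$:
\begin{equation}\label{Main}
r\,\mu\;=\;K*\mu.
\end{equation}
The {\em rate} $r$ is continuous on $[0,\infty)$, positive on $(0,\infty)$, and grows at most polynomially. The {\em kernel} $K$ and the {\em solution} $\mu$ are non-zero positive measures whose Laplace transforms $\hK$ and $\widehat\mu$ are finite on $(0,\infty)$. An absolutely continuous measure is identified with its density.

If $Z$ is a subordinator with drift $b$ and L\'evy measure $\Pi$, then the stationary laws of the storage process
\begin{equation}\label{SDE}
dX_t\;=\;-r(X_t)\,dt\,+\,dZ_t
\end{equation}
solve \eqref{Main} with $K(dx)=b\,\delta_0(dx)+\Pi(x,\infty)\,dx$. We refer to \cite{HR,BRT} for the classical theory, and to \cite{BMS,KMS} for recent work on ergodicity, tails and regularity. Our question is whether the solution is infinitely divisible. For a non-linear rate the jumps of $Z$ do not contribute additively to $X$, and the dynamics gives no hint of such a property. The following situations are understood.

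\begin{itemize}
\item For $r(x)=x$, \eqref{Main} is Steutel's equation. Its probability solution is the infinitely divisible law with drift $K(\{0\})$ and L\'evy measure $x^{-1}K(dx)$, see Chapter III.4 in \cite{SVH}. For a constant rate and a kernel without atom at zero, one obtains compound geometric laws.

\item For $K(x)=ce^{-x}$ the equation reduces to a first order ODE. If $1/r$ is not integrable at zero, the solution is proportional to
$$\frac{1}{r(x)}\exp\Big(-x+c\int_1^x\frac{dy}{r(y)}\Big).$$
For $r(x)=x^2$ this is a generalized inverse Gaussian density, which is known to be infinitely divisible \cite{Bond}.

\item For $r(x)=x^m$ and $K(x)=x^{\a-1}/\Ga(\a)$ with $m>\a>0$, the solutions are the generalized stable laws, introduced for integer $m$ by Schneider \cite{WRS}. Answering questions of Pakes \cite{Pk}, Jedidi, Simon and Wang \cite{JSW} showed that they are all generalized Gamma convolutions, and that their densities are hyperbolically completely monotone if and only if $m\le2\a$.
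\end{itemize}

The proof in \cite{JSW} uses scale invariance to compute the Mellin transform, and then factorizes the solution into Beta variables. It shows that a generalized stable density solves two equations of type \eqref{Main}, the defining one and Steutel's, and the relation between the two kernels is left there as a mystery. We know of no result on infinite divisibility for a non-affine rate which does not rest on an explicit solution. Here we show that the property depends neither on scaling nor on explicit formul\ae, and we identify the conditions on $r$ and $K$ that produce it.

Let $\cS$ be the cone of Stieltjes functions
\begin{equation}\label{St}
w(\lbd)\;=\;b\,+\int_{[0,\infty)}\frac{U(du)}{\lbd+u},\qquad\lbd>0,
\end{equation}
where $b\ge0$ and the positive measure $U$ makes the integral finite. Let $\cB=\{\lbd\mapsto\lbd w(\lbd),\ w\in\cS\}$ be the cone of complete Bernstein functions. We write $\mu\in\bG$ if
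$$w_\mu\;=\;-(\log\widehat\mu)'\;\in\;\cS.$$
The probability measures in $\bG$ form Thorin's class $\cG$ of generalized Gamma convolutions \cite{Bond,JRY}. They are self-decomposable, hence infinitely divisible and unimodal, and they have a density unless they are Dirac masses. For $\mu\in\cG$, the function $w_\mu$ is the Laplace transform of the kernel in Steutel's equation, and $U$ is the Thorin measure.

\begin{Theo}\label{T1}
Let $m\in[1,2]$ and suppose that
$$\hK^{1/m}\in\cS\qquad\mbox{and}\qquad r(x)\,=\,x^m\phi(x)^{2-m}\quad\mbox{for some non-zero }\phi\in\cB.$$
Then \eqref{Main} has a probability solution if and only if
\begin{equation}\label{Int}
\int_{[1,\infty)}\frac{K(dx)}{r(x)}\;<\;\infty.
\end{equation}
This solution is unique and belongs to $\cG$. It has a density unless $K$ is a multiple of $\delta_0$.
\end{Theo}

For $m=1$, the first assumption says that $K$ is a completely monotone (CM) function plus a possible atom at zero. The second says that $r(x)/x$ is in $\cB$. By L\"owner's theory this means that $r$ is {\em operator convex} with $r(0)=0$, see Chapter V in \cite{Bh}. Examples are $x^m$ for $1\le m\le2$, $x\log(1+x)$, $x^2/(1+x)$, and their positive combinations. Larger values of $m$ restrict the rate and admit non-monotone kernels. For instance, $m=2$ covers the convolution of any two CM kernels.

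\begin{Coro}\label{C1}
Suppose that $r$ is operator convex with $r(0)=0$, and that $Z$ is a non-zero subordinator with a CM L\'evy density and an arbitrary drift. Then \eqref{SDE} has at most one stationary law, and this law belongs to $\cG$.
\end{Coro}

This applies to Gamma, inverse Gaussian and tempered stable inputs, and to compound Poisson inputs whose jumps are mixtures of exponentials. For $r(x)=x^2$ it applies to $dX_t=(k^2-X_t^2)\,dt+dZ_t$. This is the Riccati equation of the random Schr\"odinger operator $-d^2/dt^2+Z'$ at the energy $-k^2$, studied by Frisch and Lloyd \cite{FL} and Kotani \cite{Ko}, and its stationary law is that of the Weyl function, up to sign. The law is explicit only for special inputs, see \cite{CTT}. By the corollary it is a generalized Gamma convolution for every input with CM jumps.

Our second result shows that the hypotheses are dictated by the problem.

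\begin{Theo}\label{T2}\ \par
{\em (a)} Let $r(x)=x^m$ with $m>0$. Then \eqref{Main} has a solution in $\cG$ for every integrable CM kernel if and only if $1\le m\le2$.

{\em (b)} Let $r(x)=x^m$ with $1\le m\le 2$, and let $K$ be any kernel satisfying \eqref{Int}. Then $r\mu=cK*\mu$ has a solution in $\cG$ for every $c>0$ if and only if $\hK^{1/m}\in\cS$.

{\em (c)} Let $r$ be any rate. Then $(r(x)+\kappa x)\mu=K*\mu$ has a solution in $\cG$ for every $\kappa>0$ and every integrable CM kernel if and only if $r$ is operator convex with $r(0)=0$.
\end{Theo}

The proof of (b) also relates the two kernels mentioned above. If $1\le m\le2$ and $\mu\in\cG$ solves $x^m\mu=K*\mu$, then
\begin{equation}\label{Link}
w_\mu(\lbd)\;\le\;\hK(\lbd)^{1/m}\;\le\;w_\mu(\lbd)+\frac1{2\lbd},\qquad\lbd>0.
\end{equation}
Thus Steutel's kernel is an approximate $m$-th convolution root of $K$, with an error bound independent of $K$.

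In view of (a), one may wonder why the generalized stable laws are in $\cG$ for {\em all} $m>\a$. The reason is that their kernel is itself in $\bG$.

\begin{Propo}
Let $r(x)=x^m$ with $m>0$. If $K\in\bG$ satisfies \eqref{Int} and $\lbd w_K(\lbd)\le m$ for all $\lbd>0$, then \eqref{Main} has a solution in $\cG$.
\end{Propo}

The kernel $x^{\a-1}/\Ga(\a)$ has $\lbd w_K(\lbd)=\a$. Together with the uniqueness proved in \cite{JSW}, this gives back Part (a) of the Corollary in that paper.

We turn finally to hyperbolic complete monotonicity. A positive function $f$ on $(0,\infty)$ is HCM if for each $u>0$, the product $f(uv)f(u/v)$ is a CM function of $v+1/v$. An inversion of the variable turns the above statements into the following one, where ${\rm I}^\a$ denotes convolution with $x^{\a-1}/\Ga(\a)$.

\begin{Coro}\label{C2}
Let $\a>0$, and let $q$ be a positive function such that $xq(x)^{1/\a}\in\cS$ and $\int_1^\infty x^{\a-1}q(x)\,dx<\infty$.

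{\em (a)} If $1\le\a\le2$, then $f=q\,{\rm I}^\a f$ has a density solution such that ${\rm I}^\a f$ is HCM.

{\em (b)} If $q$ is HCM, then $f=q\,{\rm I}^\a f$ has an HCM density solution, whatever the value of $\a$.
\end{Coro}

For $q(x)=x^{-m}$ the assumptions read $\a<m\le2\a$, which is the exact range found in \cite{JSW}. The subcase $m=1$ is the theorem of Bosch and Simon \cite{BS} on stable densities.

The proof of Theorem \ref{T1} starts from the Wiener-Gamma representation \cite{JRY}, which realizes all exponential tilts of a measure in $\bG$ as the values of one random Stieltjes function. This representation is also the starting point of the recent work of Wang and Yin \cite{WY} on powers of generalized Gamma convolutions, whose results we do not use. The new step is to rewrite a regularization of \eqref{Main} as a fixed point problem for a map preserving $\cS$. Operator convexity is what makes this possible. The Proposition relies in addition on Bondesson's product theorem \cite{BJTP}.

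All proofs are in Section 2. Section 3 contains a formula for the Thorin measure when $r(x)=x^2$, an extension to multiplicative noise, and the questions that we leave open.

\section{Proofs}

\subsection{Preliminaries}
We use the following standard facts, for which we refer to Chapters 2, 6 and 7 of \cite{SSV}. Set $D=\mathbb C\setminus(-\infty,0]$.

\begin{itemize}
\item[(F1)] A non-negative function on $(0,\infty)$ is in $\cS$, resp.\ in $\cB$, if and only if it has a holomorphic extension to $D$ whose imaginary part is non-positive, resp.\ non-negative, on the upper half-plane.

\item[(F2)] For $w>0$, the assertions $w\in\cS$, $1/w\in\cB$, $\lbd w(\lbd)\in\cB$ and $w(1/\lbd)\in\cB$ are equivalent. Both cones are closed under pointwise limits and weighted geometric means. The composition of two non-zero elements of $\cS$ is in $\cB$. The elements of $\cB$ are non-decreasing and concave.
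\end{itemize}

By \eqref{St}, one has $|w(z)|\le c(z)w(1)$ for all $w\in\cS$, with $c$ locally bounded on $D$. Combined with (F1), this has two consequences. First, the expectation of a random Stieltjes function is in $\cS$ as soon as it is finite at $\lbd=1$. Second, by the theorems of Montel and Vitali,
$$\cS_C\;=\;\{w\in\cS,\ w(1)\le C\}$$
is a compact convex set of holomorphic functions on $D$, in which convergence amounts to pointwise convergence on $(0,\infty)$.

For $w\in\cS$, the function $\exp(-\int_1^\lbd w)$ is CM. Hence $w=w_\mu$ for some $\mu\in\bG$, which is unique up to a constant factor. With the notation \eqref{St}, let $\gamma$ be a Gamma random measure with intensity $U$, so that $\esp[e^{-\int h\,d\gamma}]=e^{-\int\log(1+h)\,dU}$ for $h\ge0$. We associate with $w$ the random function
$$W(\lbd)\;=\;b\,+\int_{[0,\infty)}\frac{\gamma(du)}{\lbd+u},$$
and similarly $W_n$ with $w_n$, and so on. Since $\esp[W(1)]=w(1)<\infty$, we have $W\in\cS$ almost surely.

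\begin{Lemm}\label{L1}
The law of $W(\lbd)$ is $e^{-\lbd x}\mu(dx)/\widehat\mu(\lbd)$. It has mean $w(\lbd)$ and variance at most $w(\lbd)/\lbd$. The measure $\mu$ solves \eqref{Main} if and only if
\begin{equation}\label{Tilt}
\esp[r(W(\lbd))]\;=\;\hK(\lbd),\qquad\lbd>0.
\end{equation}
\end{Lemm}

\begin{proof}
For $s\ge0$,
$$\esp[e^{-sW(\lbd)}]\;=\;\exp\Big(-bs-\int\log\Big(1+\frac s{\lbd+u}\Big)U(du)\Big)\;=\;\exp\Big(-\int_\lbd^{\lbd+s}w\Big)\;=\;\frac{\widehat\mu(\lbd+s)}{\widehat\mu(\lbd)}\cdot$$
This identifies the law. The variance is $-w'(\lbd)$, which is at most $w(\lbd)/\lbd$ by \eqref{St}. Finally, \eqref{Tilt} is the Laplace transform of \eqref{Main} divided by $\widehat\mu(\lbd)$.
\end{proof}

\begin{Lemm}\label{L2}
Let $(w_n)$ be a sequence in $\cS$.

{\em (a)} Suppose that $w_n\to w$ pointwise. Let $F_n$ be continuous functions on $[0,\infty)$ with a common polynomial bound, converging locally uniformly to $F$. Then $\esp[F_n(W_n(\lbd))]\to\esp[F(W(\lbd))]$ for every $\lbd>0$.

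{\em (b)} If $\esp[W_n(1)^m]$ is bounded for some $m>0$, then $(w_n)$ has a subsequence converging in $\cS$.
\end{Lemm}

\begin{proof}
By Lemma \ref{L1}, $\esp[e^{-sW_n(\lbd)}]=\exp(-\int_\lbd^{\lbd+s}w_n)$ for all $s>-\lbd$, and this converges to $\esp[e^{-sW(\lbd)}]$. So $W_n(\lbd)\to W(\lbd)$ in law with a bounded exponential moment, which gives (a). If $w_n(1)\ge8$, Chebyshev's inequality yields $\pb[W_n(1)\ge w_n(1)/2]\ge1/2$. Under the assumption of (b), the sequence $w_n(1)$ is therefore bounded, and we conclude by the compactness of $\cS_C$.
\end{proof}

\begin{Lemm}\label{L3}
Suppose that $r$ is non-decreasing and unbounded, with $r(2x)\le Mr(x)$ for some constant $M$. Then a solution to \eqref{Main} has finite mass if and only if \eqref{Int} holds.
\end{Lemm}

\begin{proof}
For $1\le A<B$ we have
$$\mu((A,B])\;=\;\iint\frac{{\bf 1}_{\{A<y+z\le B\}}}{r(y+z)}\,\mu(dy)K(dz).$$
Choose $A$ with $\mu([0,A])>0$, let $B\to\infty$, and keep only the region $y\le A<z$, where $r(y+z)\le Mr(z)$. This shows that \eqref{Int} is necessary.

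Conversely, under \eqref{Int}, dominated convergence provides $A\ge1$ such that $\int K(dz)/r(A\vee z)\le1/2$. The above identity then gives $\mu((A,B])\le\mu([0,B])/2$. Hence $\mu([0,B])\le2\mu([0,A])$ for all $B$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Set $S=\hK^{1/m}$ and
$$p(x)\;=\;\frac{r(x)}x\;=\;x^{m-1}\phi(x)^{2-m},$$
extended by continuity at zero. By (F2) we have $p\in\cB$, so that $r$ satisfies the assumptions of Lemma \ref{L3} with $M=4$. A Dirac mass can solve \eqref{Main} only if $K$ is a multiple of $\delta_0$. It is therefore enough to prove that there is a solution in $\bG$, and that any two solutions are proportional.

\subsubsection{A solution in $\bG$}
For $\eps>0$, $x\ge0$ and $\lbd>0$, put
$$G_\eps(x,\lbd)\;=\;\frac{x}{1+\eps\,p(x)S(\lbd)^{1-m}}\qquad\mbox{and}\qquad r_\eps(x,\lbd)\;=\;\frac{r(x)}{1+\eps\,p(x)S(\lbd)^{1-m}},$$
so that
\begin{equation}\label{Alg}
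x-G_\eps(x,\lbd)\;=\;\eps\,S(\lbd)^{1-m}\,r_\eps(x,\lbd).
\end{equation}
The key observation is that
\begin{equation}\label{Key}
v\in\cS\quad\Longrightarrow\quad\lbd\mapsto G_\eps(v(\lbd),\lbd)\in\cS.
\end{equation}
This is clear for $v=0$. Otherwise,
$$\frac1{G_\eps(v(\lbd),\lbd)}\;=\;\frac1{v(\lbd)}\,+\,\eps\left(\frac{\phi(v(\lbd))}{v(\lbd)}\right)^{2-m}\left(\frac1{S(\lbd)}\right)^{m-1}.$$
The functions $1/v$ and $1/S$ are in $\cB$. So is $\phi(v)/v$, which is the composition of the Stieltjes functions $\phi(x)/x$ and $v$. The exponents $2-m$ and $m-1$ are non-negative and add up to one. By (F2) the right-hand side is in $\cB$, which proves \eqref{Key}.

Applying \eqref{Key} to the random function $W$, and using $G_\eps(x,\lbd)\le x$, we see that
$$(T_\eps w)(\lbd)\;=\;\eps S(\lbd)\,+\,\esp[G_\eps(W(\lbd),\lbd)]$$
defines a map from $\cS$ into $\cS$. It is continuous on each $\cS_C$ by Lemma \ref{L2} (a).

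Fix $C$ such that $r(C)\ge2S(1)^m$, and consider only those $\eps$ for which $\eps p(C)S(1)^{1-m}\le1$. Then $r_\eps(C,1)\ge S(1)^m$. The function $G_\eps(\cdot,1)$ is the quotient of $x$ by an element of $\cB$. It is thus in $\cB$, hence concave and non-decreasing. For $w\in\cS_C$, Jensen's inequality and \eqref{Alg} give
$$(T_\eps w)(1)\;\le\;\eps S(1)+G_\eps(C,1)\;=\;C+\eps S(1)^{1-m}\big(S(1)^m-r_\eps(C,1)\big)\;\le\;C.$$
By the Schauder-Tychonoff theorem, $T_\eps$ has a fixed point $w_\eps\in\cS_C$. Since $w_\eps(\lbd)=\esp[W_\eps(\lbd)]$, the identity \eqref{Alg} turns the fixed point equation into
$$\esp[r_\eps(W_\eps(\lbd),\lbd)]\;=\;S(\lbd)^m\;=\;\hK(\lbd),\qquad\lbd>0.$$
The constant $C$ does not depend on $\eps$, so $w_\eps\to w\in\cS_C$ along some sequence $\eps\to0$. Moreover $0\le r_\eps(\cdot,\lbd)\le r$, and $r_\eps(\cdot,\lbd)\to r$ locally uniformly. Lemma \ref{L2} (a) shows that $w$ satisfies \eqref{Tilt}. By Lemma \ref{L1}, the associated measure in $\bG$ solves \eqref{Main}.

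\subsubsection{Uniqueness}
Let $\mu$ be any solution, not assumed to be in $\bG$, and let $L=\widehat\mu$. We first check that $L(\infty)=0$. Since $\lbd S(\lbd)$ is non-decreasing, we have for $\lbd\ge2$
$$\hK(1)L(\lbd)\;\le\;\lbd^m\hK(\lbd)L(\lbd)\;=\;\int\lbd^mr(x)e^{-\lbd x}\mu(dx).$$
As $r(x)\le\phi(1)^{2-m}(x^m+x^2)$, the integrand is bounded by a constant times $e^{-x}$. It tends to zero at every $x\ge0$ when $\lbd\to\infty$, and the claim follows.

Next, the L\'evy measure of $p\in\cB$ has a non-increasing density, which we write as the tail of a measure $\Lambda$. Hence there are $a_1,a_2\ge0$ such that
$$r(x)\;=\;a_1x+a_2x^2+\int_0^\infty(e^{-xy}-1+xy)\,\Lambda(dy).$$
By Tonelli's theorem, the Laplace transform of \eqref{Main} reads
\begin{equation}\label{Gen}
-a_1L'(\lbd)+a_2L''(\lbd)+\int_0^\infty\big(L(\lbd+y)-L(\lbd)-yL'(\lbd)\big)\Lambda(dy)\;=\;\hK(\lbd)L(\lbd),
\end{equation}
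with an absolutely convergent integral.

Take now two solutions, normalized so that their Laplace transforms agree at $\lbd=1$, and let $\Delta$ be the difference of these transforms. It satisfies \eqref{Gen}, and $\Delta(1)=\Delta(\infty)=0$. If $\Delta$ took a positive value on $[1,\infty)$, it would attain its maximum over this half-line at some $\lbd>1$. At this point the left-hand side of \eqref{Gen} is non-positive and the right-hand side is positive, which is absurd. The same holds for $-\Delta$. So $\Delta=0$ on $[1,\infty)$, and the two solutions coincide. \qed

\subsection{Proof of Theorem \ref{T2}}
The three ``if'' parts follow from Theorem \ref{T1}. For (a) and (c), observe that an integrable CM kernel satisfies \eqref{Int} for the rates in question, and that $\hK^{1/m}\in\cS$ for all $m\ge1$. We now prove the converse statements.

\subsubsection{Part {\em (a)} for $m<1$}
Suppose that there is a solution in $\cG$ for $K(x)=e^{-x}$. Since $W\in\cS$, we have $W(\lbd)\ge W(1)/\lbd$ for $\lbd\ge1$. Then \eqref{Tilt} gives $(1+\lbd)^{-1}\ge\lbd^{-m}/2$, which is false for large $\lbd$.

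\subsubsection{Part {\em (a)} for $m>2$}
Suppose that there is a solution in $\cG$ for each of the kernels
\begin{equation}\label{Two}
ne^{-nx}+\eps e^{-x/n},\qquad n\ge1,\ \eps\in(0,1).
\end{equation}
Their Laplace transforms tend to $1+\eps/\lbd$ as $n\to\infty$. By Lemmas \ref{L1} and \ref{L2}, there is $\mu_\eps\in\bG$ which solves \eqref{Main} for the kernel $\delta_0+\eps\,dx$. With $F_\eps(x)=\mu_\eps([0,x])$, this means
$$(x^m-1)\,\mu_\eps(dx)\;=\;\eps F_\eps(x)\,dx.$$
Comparing signs shows that $\mu_\eps$ vanishes on $[0,1)$. After normalization, we get
$$F_\eps(x)\;=\;\exp\Big(\eps\int_2^x\frac{dy}{y^m-1}\Big),\qquad x>1.$$
As $\eps\to0$ we have $F_\eps\to1$ boundedly on $(1,\infty)$, so that $\widehat\mu_\eps(\lbd)\to e^{-\lbd}$. Set $g(x)=(x-1)/(x^m-1)$ and $w_\eps=w_{\mu_\eps}$. Then
$$\frac{w_\eps(\lbd)-1}{\eps}\;=\;\frac1{\widehat\mu_\eps(\lbd)}\int_1^\infty e^{-\lbd x}g(x)F_\eps(x)\,dx\;\longrightarrow\;\int_0^\infty e^{-\lbd y}g(1+y)\,dy.$$
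The left-hand side is non-negative, hence in $\cS$ by (F1), and so the limit is in $\cS$. It follows that $g(1+\cdot)$ is CM, that is,
$$g(x)\;=\;\int_{[0,\infty)}e^{-xu}\,\tau(du),\qquad x>1,$$
for some positive measure $\tau$.

The abscissa of convergence of the Laplace transform of a positive measure is a singular point (Theorem II.5b in \cite{Wi}). Since $g$ is real-analytic on $(0,\infty)$, the above representation holds for all $x>0$. Now $m>2$ implies $g(x)=1-x+o(x^2)$ as $x\to0$. Therefore $\tau$ is a probability with mean one, and Jensen's inequality gives $g(x)\ge e^{-x}$. This contradicts the expansion of $g$.

\subsubsection{Part {\em (b)}}
If $\mu\in\cG$ solves $x^m\mu=K*\mu$, then $\hK(\lbd)^{1/m}$ is the $L^m$ norm of $W(\lbd)$. It lies between the $L^1$ norm $w(\lbd)$ and the $L^2$ norm. By Lemma \ref{L1}, the latter is at most
$$\sqrt{w(\lbd)^2+w(\lbd)/\lbd}\;\le\;w(\lbd)+\frac1{2\lbd}\cdot$$
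This proves \eqref{Link}. Let now $\mu_c\in\cG$ be a solution for the kernel $cK$. By \eqref{Link}, we have $c^{-1/m}w_{\mu_c}\to\hK^{1/m}$ pointwise as $c\to\infty$, whence $\hK^{1/m}\in\cS$.

\subsubsection{Part {\em (c)}}
Fix $\b,\kappa>0$ and apply the assumption to the kernels $\kappa\b e^{-x/n}$. By \eqref{Tilt}, the corresponding Stieltjes functions are bounded by $\b/\lbd$. Letting $n\to\infty$ along a subsequence and using Lemma \ref{L2}, we obtain $w_\kappa\in\cS$ such that
\begin{equation}\label{Pert}
\lbd\,\esp[r(W_\kappa(\lbd))]\;=\;\kappa\,\big(\b-\lbd w_\kappa(\lbd)\big).
\end{equation}
This function is non-negative, and $\lbd w_\kappa(\lbd)\in\cB$. By (F1), it belongs to $\cS$.

Since $w_\kappa\in\cS_\b$, we can let $\kappa\to\infty$ along a sequence on which $w_\kappa$ converges. The left-hand side of \eqref{Pert} has then a finite limit by Lemma \ref{L2} (a), which forces $w_\kappa(\lbd)\to\b/\lbd$. The random function associated with $\b/\lbd$ is $\GG_\b/\lbd$, where $\GG_\b$ is a Gamma variable with shape $\b$. Hence
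$$\lbd\;\mapsto\;\lbd\,\esp[r(\GG_\b/\lbd)]$$
is in $\cS$ for every $\b>0$. Replace $\lbd$ by $\b\lbd$, divide by $\b$, and let $\b\to\infty$. Since $\GG_\b/\b\to1$ with bounded moments of every order, we find that $\lbd r(1/\lbd)\in\cS$. By (F2), this means that $r(x)/x\in\cB$. \qed

\begin{Rem}
For each $m>2$, the proof shows that one of the kernels \eqref{Two} is a counterexample. Thus a compound Poisson input with two exponential components is enough to leave $\cG$. A single component is not, by the Proposition.
\end{Rem}

\subsection{Proof of the Proposition}
By Lemma \ref{L3}, it suffices to find a solution in $\bG$. We need the stability of $\bG$ under multiplication by negative powers, which is known from \cite{Bond}. For completeness, we deduce it from Theorem 1 in \cite{BJTP}, according to which the product of two independent random variables with laws in $\cG$ has its law in $\cG$.

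\begin{Lemm}\label{L4}
Let $\sigma\in\bG$ and $H=\widehat\sigma$, and suppose that
$$\widetilde L(\lbd)\;=\;\frac1{\Ga(m)}\int_0^\infty y^{m-1}H(\lbd+y)\,dy\;=\;\int e^{-\lbd x}x^{-m}\sigma(dx)$$
is finite for all $\lbd>0$. Then $\widetilde w=-(\log\widetilde L)'\in\cS$.
\end{Lemm}

\begin{proof}
For $\eta>0$, both $e^{-\eta x}\sigma(dx)/H(\eta)$ and the law of $1+\GG_m/\eta$ are in $\cG$. The Laplace transform of the independent product is proportional to
$$J_\eta(\lbd)\;=\;\int_0^\infty t^{m-1}e^{-\eta t}H(\eta+\lbd(1+t))\,dt,$$
so that $-(\log J_\eta)'\in\cS$. As $\eta\downarrow0$, $J_\eta(\lbd)$ increases to $\Ga(m)\lbd^{-m}\widetilde L(\lbd)$. The logarithms are convex, so their derivatives converge, and $\widetilde w(\lbd)+m/\lbd\in\cS$. Hence $\lbd\widetilde w(\lbd)+m\in\cB$. Since $\widetilde w\ge0$, (F1) shows that $\lbd\widetilde w(\lbd)\in\cB$.
\end{proof}

The assumption on $K$ means that $w_K(\lbd)=\int\nu(du)/(\lbd+u)$, where $\nu$ has total mass at most $m$.

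\subsubsection{The case where $\nu$ has mass $m$ and support in some $[0,A]$}
For a finite measure $U$ on $[0,A]$, put $L_U(\lbd)=\exp(-\int\log(\lbd+u)\,U(du))$. Then $\hK=cL_\nu$ for some $c>0$. Choose $\theta>0$ such that $\Ga(\theta+m)=c\,\Ga(\theta)$, which is possible by the intermediate value theorem. Let $\mathcal M$ be the weakly compact convex set of positive measures on $[0,A]$ with mass $\theta$.

For $U\in\mathcal M$, we apply Lemma \ref{L4} to $H=cL_{\nu+U}$, which is bounded by $c\lbd^{-\theta-m}$. For $\lbd>A$ there is an absolutely convergent expansion
$$H(\lbd)\;=\;c\sum_{n\ge0}h_n\lbd^{-\theta-m-n},\qquad h_0=1.$$
Integrating term by term, we get $\widetilde L(\lbd)=\lbd^{-\theta}h(\lbd)$, where
$$h(\lbd)\;=\;c\sum_{n\ge0}\frac{\Ga(\theta+n)}{\Ga(\theta+m+n)}\,h_n\lbd^{-n}$$
is holomorphic on $\{|\lbd|>A\}$, real on the real axis, and such that $h(\infty)=1$.

The Stieltjes function $\widetilde w=\theta/\lbd-h'/h$ thus extends meromorphically across $(-\infty,-A)$, with real values. By Stieltjes inversion, its representing measure $\widetilde U$ can charge $(A,\infty)$ only through atoms, whose masses are the residues of $\widetilde w$. A zero of $h$ produces a negative residue, so $\widetilde U$ is carried by $[0,A]$. Since $\lbd\widetilde w(\lbd)\to\theta$ and $\lbd^\theta\widetilde L(\lbd)\to1$ at infinity, we conclude that $\widetilde U\in\mathcal M$ and $\widetilde L=L_{\widetilde U}$.

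By dominated convergence, $\widetilde L(\lbd)$ depends continuously on $U$ for each $\lbd$. As $\mathcal M$ is compact and $\widetilde L$ determines $\widetilde U$, the map $U\mapsto\widetilde U$ is continuous. It has a fixed point $U$ by the Schauder-Tychonoff theorem. The measure $\mu\in\bG$ with Laplace transform $L_U$ then satisfies $\mu=x^{-m}(K*\mu)$, which gives \eqref{Main}.

\subsubsection{The general case}
Let $\nu_A$ be the restriction of $\nu$ to $[0,A)$, completed by an atom at $A$ so as to have mass $m$. Let $K_A$ be the kernel whose Laplace transform is proportional to $L_{\nu_A}$, with $\hK_A(1)=\hK(1)$. As $A\to\infty$, we have $w_{K_A}\to w_K$ pointwise with the bound $m/\lbd$, and so $\hK_A\to\hK$. The first case provides $w_A\in\cS$ such that $\esp[W_A(\lbd)^m]=\hK_A(\lbd)$. By both parts of Lemma \ref{L2}, a subsequence converges to a solution of \eqref{Tilt}. \qed

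\subsection{Proof of the Corollaries}
Let $\mu$ be a stationary law of \eqref{SDE} and let $\Phi$ be the Laplace exponent of $Z$. The generator maps $e^{-\lbd x}$ to the bounded function $(\lbd r(x)-\Phi(\lbd))e^{-\lbd x}$, whose integral against $\mu$ must vanish. This is \eqref{Main} with $\hK(\lbd)=\Phi(\lbd)/\lbd$, a Stieltjes function because the L\'evy density is CM. Corollary \ref{C1} follows from Theorem \ref{T1} with $m=1$.

For Corollary \ref{C2}, recall from \cite{Bond} that the HCM class is stable under products, under multiplication by real powers, and under $x\mapsto1/x$. It contains the Laplace transforms of the laws in $\cG$ (Theorem 6.1.1 there). Moreover, by the canonical representation (Theorem 5.3.1 there), if $V$ is HCM then $-\lbd V'(\lbd)/V(\lbd)$ extends holomorphically to $D$, with non-negative imaginary part on the upper half-plane.

Set $V(\lbd)=\lbd^{-2\a}q(1/\lbd)$ and $s(x)=xq(x)^{1/\a}$. By (F2), $V(\lbd)^{1/\a}=s(1/\lbd)/\lbd$ is in $\cS$. Hence $V$ is a product of Stieltjes functions, and $V=\hK$ for some kernel $K$. We have
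$$\int_0^1\lbd^{\a-1}V(\lbd)\,d\lbd\;=\;\int_1^\infty x^{\a-1}q(x)\,dx\;<\;\infty,$$
which by Tonelli's theorem is \eqref{Int} for $r(x)=x^\a$. In case (a), Theorem \ref{T1} applies. In case (b), $V$ is HCM, and $0\le-\lbd V'/V\le\a$ because $V^{1/\a}\in\cS$. By (F1) we get $K\in\bG$, and the Proposition applies.

In both cases there is $\mu\in\cG$ with $x^\a\mu=K*\mu$. It is not $\delta_0$, so it has no atom at zero. Its Laplace transform $L$ is therefore an HCM function satisfying
$$L(\lbd)\;=\;\frac1{\Ga(\a)}\int_\lbd^\infty(t-\lbd)^{\a-1}V(t)L(t)\,dt,\qquad\lbd\ge0.$$
Define
$$f(x)\;=\;\frac{q(x)\,x^{\a-1}L(1/x)}{\Ga(\a)}\cdot$$
After the change of variable $t=1/y$, the previous identity reads $\int_0^\infty f(y)\,dy=1$ at $\lbd=0$, and ${\rm I}^\a f(x)=x^{\a-1}L(1/x)/\Ga(\a)$ at $\lbd=1/x$. So $f$ is a density solution and ${\rm I}^\a f$ is HCM. If $q$ is HCM, then so is $f=q\,{\rm I}^\a f$. \qed

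\section{Further remarks}

\subsection{Some Thorin measures}
For $r(x)=x^2$, the equation \eqref{Gen} becomes $L''=\hK L$. In the setting of Theorem \ref{T1}, both $L$ and $\hK$ are holomorphic on $D$, and $L$ does not vanish there. Integrating the derivative of $\Im(\overline LL')$ along a horizontal half-line gives
\begin{equation}\label{En}
\Im\,w_\mu(z)\;=\;\int_0^\infty\left|\frac{L(z+t)}{L(z)}\right|^2\Im\,\hK(z+t)\,dt,\qquad\Im z>0.
\end{equation}
For a CM kernel, this is an exact relation between the Thorin measure of the solution and the Bernstein measure of $K$.

Take for example $K(x)=x^{\a-1}/\Ga(\a)$ with $0<\a<1$, a case where the expression found in Section 3.2.2 of \cite{JSW} is not visibly positive. Here $L(\lbd)$ is proportional to $\sqrt\lbd\,K_\nu(2\nu\lbd^{1/2\nu})$, where $K_\nu$ is the Macdonald function and $\nu=1/(2-\a)$. It is continuous on the closed upper half-plane. Letting $z\to-u+{\rm i}0$ in \eqref{En}, we find that the Thorin measure has density
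$$\frac{\sin(\pi\a)}\pi\int_0^u\left|\frac{L(-v+{\rm i}0)}{L(-u+{\rm i}0)}\right|^2\frac{dv}{v^\a},\qquad u>0.$$
This is a counterpart of Grosswald's formula \cite{Gr} for the inverse Gamma law.

\subsection{Some equations with multiplicative noise}
Let $r$ and $Z$ be as in Corollary \ref{C1}, let $B$ be an independent Brownian motion, and consider
$$dX_t\;=\;(aX_t-r(X_t))\,dt\,+\,\sigma X_t\,dB_t\,+\,dZ_t$$
with $a\ge0$ and $\sigma>0$. For $r(x)=x^2$ this is the stochastic logistic equation with immigration. Any stationary law on $[0,\infty)$ again belongs to $\cG$.

Indeed, set $p_\lbd(x)=r(x)/x+\sigma^2\lbd x/2$. The analogue of \eqref{Tilt} is
$$\esp[W(\lbd)\,p_\lbd(W(\lbd))]\;=\;\hK(\lbd)+aw(\lbd).$$
We repeat the argument of Section 2.2 with $G_\eps(x,\lbd)=x/(1+\eps p_\lbd(x))$ and $T_\eps w=\eps(\hK+aw)+\esp[G_\eps(W(\cdot),\cdot)]$. The property \eqref{Key} persists, because the new term in $1/G_\eps$ is $\eps\sigma^2\lbd/2\in\cB$. The set $\cS_C$ is invariant when $Cp_1(C)\ge2(\hK(1)+aC)$ and $\eps p_1(C)\le1$. In the uniqueness proof, one adds $aL'+\sigma^2\lbd L''/2$ to the left-hand side of \eqref{Gen}. This affects neither the limit $L(\infty)=0$ nor the maximum principle.

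\subsection{Some open questions}
Theorem \ref{T2} concerns the class $\cG$. For $m>2$ and a general CM kernel, we do not know whether the solution to $x^m\mu=K*\mu$ remains infinitely divisible. We do not know either whether the parameter $\kappa$ can be removed from Theorem \ref{T2} (c), although Part (a) shows that it can for power rates. Finally, the Proposition makes no claim of uniqueness outside the range $1\le m\le2$, where Theorem \ref{T1} applies.

\begin{thebibliography}{10}

\bibitem{Bh}
R.~Bhatia. {\em Matrix analysis.} Springer, New York, 1997.

\bibitem{Bond}
L.~Bondesson. {\em Generalized Gamma convolutions and related classes of distributions and densities.} Lect. Notes Stat. {\bf 76}, Springer, New York, 1992.

\bibitem{BJTP}
L.~Bondesson. A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. {\em J. Theor. Probab.} {\bf 28}, 1063-1081, 2015.

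\bibitem{BS}
P.~Bosch and T.~Simon. A proof of Bondesson's conjecture on stable densities. {\em Ark. Mat.} {\bf 54}, 31-38, 2016.

\bibitem{BMS}
M.~Bre\v{s}ar, A.~Mijatovi\'c and N.~Sandri\'c. Stability of storage processes with general release rates. Preprint. {\tt arXiv:2511.14379}

\bibitem{BRT}
P.~J.~Brockwell, S.~I.~Resnick and R.~L.~Tweedie. Storage processes with general release rule and additive inputs. {\em Adv. Appl. Probab.} {\bf 14}, 392-433, 1982.

\bibitem{CTT}
A.~Comtet, C.~Texier and Y.~Tourigny. Products of random matrices and generalised quantum point scatterers. {\em J. Stat. Phys.} {\bf 140}, 427-466, 2010.

\bibitem{FL}
H.~L.~Frisch and S.~P.~Lloyd. Electron levels in a one-dimensional random lattice. {\em Phys. Rev.} {\bf 120}, 1175-1189, 1960.

\bibitem{Gr}
E.~Grosswald. The Student $t$-distribution of any degree of freedom is infinitely divisible. {\em Z. Wahrsch. verw. Gebiete} {\bf 36}, 103-109, 1976.

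\bibitem{HR}
J.~M.~Harrison and S.~I.~Resnick. The stationary distribution and first exit probabilities of a storage process with general release rule. {\em Math. Oper. Res.} {\bf 1}, 347-358, 1976.

\bibitem{JRY}
L.~F.~James, B.~Roynette and M.~Yor. Generalized Gamma convolutions, Dirichlet means, Thorin measures, with explicit examples. {\em Probab. Surv.} {\bf 5}, 346-415, 2008.

\bibitem{JSW}
W.~Jedidi, T.~Simon and M.~Wang. Density solutions to a class of integro-differential equations. {\em J. Math. Anal. Appl.} {\bf 458}, 134-152, 2018. {\tt arXiv:1704.08228}

\bibitem{KMS}
V.~Knopova, Y.~Mokanu and R.~L.~Schilling. Invariant measures of L\'evy-driven stochastic differential equations. Preprint. {\tt arXiv:2606.25336}

\bibitem{Ko}
S.~Kotani. On asymptotic behaviour of the spectra of a one-dimensional Hamiltonian with a certain random coefficient. {\em Publ. RIMS Kyoto Univ.} {\bf 12}, 447-492, 1976.

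\bibitem{Pk}
A.~G.~Pakes. On generalized stable and related laws. {\em J. Math. Anal. Appl.} {\bf 411}, 201-222, 2014.

\bibitem{SSV}
R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. {\em Bernstein functions. Theory and applications.} Second edition, De Gruyter, Berlin, 2012.

\bibitem{WRS}
W.~R.~Schneider. Generalized one-sided stable distributions. In: {\em Stochastic processes - mathematics and physics II}, Lect. Notes Math. {\bf 1250}, 269-287, 1987.

\bibitem{SVH}
F.~W.~Steutel and K.~van Harn. {\em Infinite divisibility of probability distributions on the real line.} Marcel Dekker, New York, 2003.

\bibitem{WY}
M.~Wang and S.~Yin. Powers of generalized gamma convolutions. Preprint. {\tt arXiv:2609.26558}

\bibitem{Wi}
D.~V.~Widder. {\em The Laplace transform.} Princeton University Press, 1941.

\end{thebibliography}
\end{document}
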